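\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Sp{\mathbb S^2}
\def\E{\mathbb E}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cU{\mathcal U}
\def\cT{\mathcal T}
\def\cG{\mathcal G}
\def\SO{\mathrm{SO}(3)}

\begin{document}

\title[Uniqueness in fluctuation X-ray scattering]{Two-point correlations determine a generic sample in fluctuation X-ray scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kam's problem of recovering randomly oriented particles from the mean and the two-point correlation of their diffraction intensities. For generic mixtures of $K$ particles of angular degree $L$, we show that $128KL$ detector rings determine the weights and, up to rotations, the intensities on the corresponding spheres, whereas fewer than $2KL$ rings do not. If the rings fill an annulus, the particles are determined up to signs and Euclidean motions. We then remove the bound on the angular degree: up to the same ambiguities, the data distinguish a Baire-generic finite mixture from every other isotropic random field.
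\end{abstract}
\maketitle

\section{Introduction}

An X-ray pulse that is short compared with the tumbling time of a molecule records its diffraction pattern in one unknown orientation. A single pattern may contain very few photons, but correlations between detector points can be averaged over many pulses. Kam \cite{Kam77} proposed in 1977 to determine molecular structure from the two-point correlation. The method is now called \emph{fluctuation X-ray scattering}. Whether these data determine a three-dimensional particle has remained unclear: counting arguments point to a deficit of information, while iterative algorithms often succeed.

In this paper the sample is a random field $V$ on $\R^3$. In the Born approximation a pulse measures $|\widehat V(\xi)|^2$ for $\xi$ on the Ewald sphere $\Sigma=\{|\xi+\lambda e_3|=\lambda\}$ or, in the high-energy limit, on the plane $\Sigma=\{\xi_3=0\}$. Here $\widehat V(\xi)=\int e^{-ix\cdot\xi}V(x)\,dx$. The \emph{ring} of radius $r$, $0<r<2\lambda$, is the circle $\Sigma_r=\{\xi\in\Sigma:|\xi|=r\}$. The \emph{correlation data} on a set of rings are
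\begin{equation}\label{data}
D^1(\xi)=\E\,|\widehat V(\xi)|^2,\qquad
D^2(\xi,\eta)=\E\big(|\widehat V(\xi)|^2|\widehat V(\eta)|^2\big),
\end{equation}
where $\xi$ and $\eta$ range over the union of the rings.

A \emph{particle} is a nonzero real function in $L^2(\R^3)$ with compact support. The \emph{mixture} of particles $f_1,\dots,f_K$ with positive weights $w_k$, $\sum w_k=1$, is the field $f_\kappa\circ R$, where $\mathbb P(\kappa=k)=w_k$ and $R$ is independent and uniform on $\SO$. We write $g\cong f$ if $g(x)=\pm f(Rx+b)$ with $R\in\mathrm O(3)$ and $b\in\R^3$. The data cannot separate equivalent particles. They also cannot separate $f*h$ from $f*h(-\,\cdot)$, so uniqueness can hold only generically.

Caro, Helin, Kujanp\"a\"a and Lassas \cite{CHKL} showed that correlations of waves scattered by a random potential are tomographic measurements of its moment maps, and we follow them in taking the law as the object to recover. They use correlations of every order, with several incident directions for each realization. Here there is one direction, the phase is lost, and the order is at most two. The analogue of their potential is the autocorrelation field $V*V(-\,\cdot)$, whose second moment map is recovered from \eqref{data}. The higher moments are then replaced by two properties of an intensity: it factors, and it is nonnegative.

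\subsection{The Results}

We call a random field $V$ \emph{isotropic} if it satisfies the following conditions, as every mixture does:
\begin{enumerate}
\item[(C1)] $V$ is a random real element of $L^2(\R^3)$, almost surely supported in a fixed ball, and $\E\|V\|_{L^2}^4<\infty$;
\item[(C2)] the law of $V$ is invariant under $\SO$.
\end{enumerate}

Let $H_l$ be the real spherical harmonics of degree $l$, and put $A_k=H_k\oplus H_{k-2}\oplus\cdots$. A particle $f$ has \emph{angular degree at most $L$} if $f(\rho\,\cdot)\in H_0\oplus\dots\oplus H_L$ for almost every $\rho>0$. In that case
\[
i^L\widehat f(r\omega)=E(\omega)+iO(\omega),\qquad
F_f(r):=(E,O)\in\cP:=A_L\oplus A_{L-1}.
\]
For distinct radii $r_1,\dots,r_S$, the values $F_f(r_s)$ can be prescribed freely; see \eqref{bessel}.

\begin{theorem}\label{main}
Let $L\ge2$ and $K\ge1$. Let $V$ be a mixture of particles $f_1,\dots,f_K$ of angular degree at most $L$, with weights $w_k$. Fix distinct rings of radii $r_1,\dots,r_S$ and set
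\[
\mathbf F=\big(w_k^{1/4}F_{f_k}(r_s)\big)_{k,s}\in\cP^{KS}.
\]
\begin{enumerate}
\item[(i)] If $S\ge128KL$, there is a nonzero polynomial $\Phi$ on $\cP^{KS}$, depending only on $K,L,S$, with the following property. Suppose that $\Phi(\mathbf F)\ne0$, and that a mixture of at most $K$ arbitrary particles $g_k$, with weights $w_k'$, has the same data as $V$ on these rings. Then it has $K$ components and, after relabelling, there are $R_k\in\SO$ such that
\begin{equation}\label{concl}
w_k'=w_k,\qquad |\widehat g_k(\xi)|=|\widehat f_k(R_k\xi)|\quad\text{for }|\xi|\in\{r_1,\dots,r_S\}.
\end{equation}
\item[(ii)] If $S<2KL$, then for almost every $\mathbf F$ some mixture of $K$ particles of angular degree at most $L$ has the same data on these rings and violates \eqref{concl} for every relabelling and all rotations.
\end{enumerate}
\end{theorem}

Thus the number of rings needed is of order $KL$. An annulus of data also determines the phases.

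\begin{corollary}\label{cor}
In Theorem \ref{main}(i), suppose that the data agree on all rings with radii in some open interval. Then, after relabelling, $w_k'=w_k$ and $g_k\cong f_k$ for every $k$.
\end{corollary}

The second theorem has no bound on the angular degree and allows any competing law. Let $\mathbb B$ be the open unit ball. Let $\mathcal X$ be either the real space $L^2(\mathbb B)$ or its cone of nonnegative functions.

\begin{theorem}\label{law}
For every $K\ge1$ there is a residual subset of $\mathcal X^K$ with the following property. Let $V$ be a mixture, with any weights $w_k$, of a tuple $(f_1,\dots,f_K)$ in this set. Let $W$ be an isotropic random field with the same data as $V$ on all rings with radii in some open interval. Then there are disjoint events $\Omega_k$ with $\mathbb P(\Omega_k)=w_k$ such that $W\cong f_k$ almost surely on $\Omega_k$.
\end{theorem}

These are statements about exact data, and we prove no stability estimate. We do not close the gap between the constants $2$ and $128$. The genericity in Theorem \ref{law} is in the sense of category only.

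\subsection{Previous literature}

Kam \cite{Kam77,Kam80} showed that the second moment of a uniformly rotated function determines its harmonic coefficients up to one orthogonal matrix in each degree. This reduction, which is Lemma \ref{tomo} below, is due to him; see \cite{BBE} for a general form. Elser \cite{Elser} argued by counting constraints that two-point intensity correlations are deficient in three dimensions, and Theorem \ref{main}(ii) is a count of the same kind. Von Ardenne, Mechelke and Grubm\"uller \cite{AMG} reconstruct from three-photon correlations instead. On the other hand, Donatelli, Zwart and Sethian \cite{DZS} and Pande et al.\ \cite{Pande} obtained reconstructions from simulated and experimental two-point data. We are not aware of a uniqueness theorem for these data that covers generic three-dimensional densities, even when $K=1$.

The closest rigorous results concern cryo-electron microscopy, where phases are measured. There the third moment identifies a generic volume locally \cite{Band,Fan}, and uniquely under a shell-separation condition \cite{Bal}. The second moment suffices for sparse structures \cite{BKKMS,ES} and for semialgebraic priors of small dimension in generic position \cite{BDES}. The set of intensities is one specific variety, so results on priors in generic position do not apply to it.

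Treating harmonic degrees one at a time is the frequency marching of \cite{Band,Fan}, although we march downwards. The use of irreducibility in phase retrieval goes back to Bruck and Sodin \cite{BS} and Sanz and Huang \cite{SH}. The proof of Theorem \ref{law} uses the classical idea that isometries of function spaces are weighted compositions, as in Lamperti \cite{Lam}.

\section{Proofs of the Results}

\subsection{Preliminary Definitions}

Let $\langle\cdot,\cdot\rangle$ be the inner product for the uniform probability measure on $\Sp$, extended complex-bilinearly. Let $\pi_l$ be the projection onto $H_l$. We identify $A_k$ with the homogeneous polynomials of degree $k$ in three variables. The inclusion $A_{k-2}\subset A_k$ is then multiplication by $q=x\cdot x$. The squares of elements of $A_k$ span $A_{2k}$.

Let $B_n$ denote the complex binary forms of degree $n$, written as polynomials of degree at most $n$ in $z$. Zeros and divisibility always take the point $z=\infty$ into account. The \emph{leading form} of $g\in A_k^\C$ is
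\[
g^*(z)=g(1-z^2,\,i(1+z^2),\,2z)\in B_{2k},
\]
that is, its restriction to the conic $q=0$. It is multiplicative and depends only on $\pi_kg$. It identifies $H_k^\C$ with $B_{2k}$, on which $\mathfrak{so}(3,\C)$ acts by the operators $\beta\,d/dz-k\beta'$, $\deg\beta\le2$.

The intensity of $f$ on the sphere of radius $r$ is $\mu(F_f(r))$, where
\[
\mu(E,O)=E^2+qO^2\in A_{2L}.
\]
Put $Y=\mu(\cP^\C)$. By Lemma \ref{mu} in the Appendix, $\mu$ is a finite map and $Y$ is a closed irreducible cone of dimension $(L+1)^2$. We apply $\mu$ to tuples entry by entry. The group
\[
\cU=\prod_{l=0,2,\dots,2L}\mathrm O(H_l^K)
\]
acts on $A_{2L}^K$. Its subgroup $\cT$ of \emph{trivial} elements permutes the $K$ slots and applies a rotation and a sign in each slot. It has dimension $3K$ and preserves $Y^K$.

Fix a nonzero radial function $\chi\ge0$ in $C_c^\infty(\mathbb B)$, and let $j_l$ be the spherical Bessel functions. For $h\in H_l$, the Fourier transform of $\chi(x)j_l(\rho|x|)h(x/|x|)$ at $r\omega$ is
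\begin{equation}\label{bessel}
4\pi(-i)^l\,m_l(r,\rho)\,h(\omega),\qquad
m_l(r,\rho)=\int_0^1\chi(t)j_l(rt)j_l(\rho t)\,t^2dt .
\end{equation}
For distinct $r_s>0$ the functions $j_l(r_st)$ are eigenfunctions of the Bessel operator with distinct eigenvalues. Hence the Gram matrix $(m_l(r_s,r_t))$ is invertible, and the values $F_f(r_s)$ can indeed be prescribed. Also $m_l(r,r)\sim cr^{-2}$ as $r\to\infty$, with $c>0$.

We use standard dimension theory of algebraic and semialgebraic sets \cite{BCR,Sha}. In particular, a semialgebraic null set lies in the zero set of a nonzero polynomial.

\begin{lemma}\label{tomo}
Let $V$ be isotropic and $I_r(\omega)=|\widehat V(r\omega)|^2$. The data on $\Sigma_r\cup\Sigma_{r'}$ determine $\E\langle I_r,1\rangle$ and
\[
\Gamma_l(r,r')=\E\langle\pi_lI_r,\pi_lI_{r'}\rangle,\qquad l\ge0 .
\]
The data for an open interval of radii determine these quantities for all $r,r'>0$.
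\end{lemma}

\begin{proof}
By (C1), the expressions \eqref{data} are real analytic on $\R^3$ and $\R^6$. They are the Fourier transforms of the first two moment maps of $V*V(-\,\cdot)$. By (C2) and Schur orthogonality,
\[
D^1(r\omega)=\E\langle I_r,1\rangle,\qquad
D^2(r\omega,r'\omega')=\sum_l\Gamma_l(r,r')P_l(\omega\cdot\omega'),
\]
where $P_l$ are the Legendre polynomials. The angles between points of $\Sigma_r$ and $\Sigma_{r'}$ fill a nondegenerate interval. Analytic continuation in the angle gives the first claim, and continuation in the radii gives the second.
\end{proof}

\subsection{Recovery up to finitely many choices}

In this subsection all spaces are complexified. For $\mathbf F=(F_s^k)\in\cP^{KS}$, write $J_s=(\mu(F_s^k))_k\in Y^K$ and define
\[
\Psi(\mathbf F)=\big(\langle\pi_lJ_s,\pi_lJ_t\rangle\big)_{l,s,t},
\]
where the pairing is summed over the $K$ slots. For the tuple in Theorem \ref{main}, these are the numbers $\Gamma_l(r_s,r_t)$.

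The image of $d\mu$ at $(E,O)$ is
\[
T(E,O)=EA_L+qOA_{L-1}.
\]
Let $\cG$ be the Zariski open set on which $d\mu$ is injective. It contains every pair of nonzero forms with $E$ coprime to $qO$. Indeed, $E\,\delta E+qO\,\delta O=0$ then forces $E$ to divide $\delta O$, which has smaller degree.

\begin{lemma}\label{bezout}
If $E\in A_L$ and $E^*$ has $2L$ simple zeros, there are $O_1,O_2,O_3$ with $(E,O_i)\in\cG$ and $\bigcap_iT(E,O_i)=EA_L$.
\end{lemma}

\begin{proof}
The projective curve $E=0$ meets the conic $q=0$ in $2L$ distinct points. So it is reduced, and each component of degree $e$ contains $2e$ of these points. Let each $O_i$ be a product of $L-1$ general linear forms. An element of the intersection vanishes wherever $E=qO_1O_2O_3=0$. On a component of degree $e$ this gives
\[
2e+3(L-1)e>2Le
\]
distinct points. By B\'ezout's theorem the element is divisible by $E$.
\end{proof}

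\begin{proposition}\label{rank}
If $S\ge K(128L-56)$, then $\ker d\Psi$ has dimension $3K$ at a general point of $\cP^{KS}$.
\end{proposition}

\begin{proof}
At a general point every $F_s^k$ lies in $\cG$. Moreover, the vectors $\pi_lJ_s$ span $H_l^K$ for each even $l\le2L$, because $\pi_l(Y^K)$ spans $H_l^K$ and $S\ge K(4L+1)$. A variation of a spanning family preserves its Gram matrix to first order exactly when it is induced by a skew map, and that map is unique. Hence $\ker d\Psi$ is isomorphic to the space of $X\in\bigoplus_l\mathfrak{so}(H_l^K)$ satisfying
\begin{equation}\label{lin}
(XJ_s)^j\in T(F_s^j)\qquad\text{for all }j,s .
\end{equation}
This space contains $\mathfrak{so}(3)^K$.

We enlarge the family of systems \eqref{lin}. If $F_s^j=(E,O)\in\cG$, we allow $J_s^j=aE^2+bqO^2$ with any $a,b\in\C$, while keeping the space $T(E,O)$. When $ab\ne0$ this is the original condition at $(\sqrt aE,\sqrt bO)$. The parameter space is irreducible and $\dim T$ is constant on it, so the dimension of the solution space is upper semicontinuous. It therefore suffices to find one enlarged system with solution space $\mathfrak{so}(3)^K$.

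Write $X=(X^{jk})$ in blocks and fix $k$. A \emph{test with $E$}, where $E^*\ne0$, is an index $s$ for which $J_s$ equals $E^2$ in slot $k$ and vanishes elsewhere. It imposes
\[
X^{jk}(E^2)\in T(E^j,O^j),\qquad j=1,\dots,K.
\]
Here $E^k=E$, and the pairs $(E^j,O^j)\in\cG$ are otherwise at our disposal. We use $128L-56$ tests for each $k$.

\emph{Off-diagonal blocks.} Take three pairwise coprime forms as in Lemma \ref{bezout}. The nine resulting spaces $T$ have zero intersection, since $3L>2L$. Thus nine tests with $E$ give $X^{jk}(E^2)=0$ for all $j\ne k$. Do this for $4L+1$ general forms $E$. The vectors $\pi_l(E^2)$ then span each $H_l$, so $X^{jk}=0$. This takes $36L+9$ tests.

From now on write $X$ for the block $X^{kk}$, and $X_l$ for its restriction to $H_l\simeq B_{2l}$.

\emph{Degree $2L$.} Put $n=2L$. On taking leading forms, one test with $E^*=p$ shows that $p$ divides $X_{2L}(p^2)$. Write $X_{2L}(p^2)=2p\,\delta(p)$. Choose a basis $b_0,\dots,b_n$ of $B_n$ whose elements vanish at neither $0$ nor $\infty$. We test the forms
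\[
p_1=1,\quad p_2=z,\quad p_3=z^n,\quad b_j,\quad p_i+tb_j\quad(t=1,2,3),
\]
which takes $10n+13=20L+13$ tests. Set
\[
G=X_{2L}(p_ib_j)-p_i\delta(b_j)-b_j\delta(p_i)\in B_{2n}.
\]
Then
\[
X_{2L}\big((p_i+tb_j)^2\big)=2(p_i+tb_j)\big(\delta(p_i)+t\delta(b_j)\big)+2tG .
\]
So $G$ is divisible by three pairwise coprime forms of degree $n$, and $G=0$.

Let $\tilde\delta$ be the linear map with $\tilde\delta(b_j)=\delta(b_j)$. We have shown that $X_{2L}(p_ib)=p_i\tilde\delta(b)+b\,\delta(p_i)$ for all $b\in B_n$. Eliminating $\tilde\delta$ by means of the case $i=1$, we find polynomials $\beta,\gamma$ such that
\[
X_{2L}(zb)=zX_{2L}(b)+\beta b,\qquad X_{2L}(z^nb)=z^nX_{2L}(b)+\gamma b .
\]
With $\alpha=X_{2L}(1)$, the first identity gives $X_{2L}(z^j)=\alpha z^j+j\beta z^{j-1}$ for $j\le n+1$. The second then gives $\gamma=n\beta z^{n-1}$ and extends this formula to all $j\le2n$. The cases $j=2n$ and $j=2n-1$ show that
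\[
\deg(z\alpha+2n\beta)\le1,\qquad \deg\big(z\alpha+(2n-1)\beta\big)\le2 .
\]
Hence $\deg\beta\le2$ and $\alpha+n\beta'$ is constant. Thus $X_{2L}$ is an infinitesimal rotation plus a scalar, and the scalar vanishes by skewness. Infinitesimal rotations satisfy all the conditions, so after subtracting one we may assume $X_{2L}=0$.

In the remaining steps $p=E^*$ has simple zeros, and we test each $E$ three times as in Lemma \ref{bezout}. Then $E$ divides $X(E^2)$. Suppose that $X_m=0$ for all $m>l$. Then $X(E^2)=q^{L-l/2}g$ with $g\in A_l$, and $E$ divides $g$ because it is coprime to $q$. Taking leading forms,
\begin{equation}\label{div}
p\ \text{ divides }\ X_l\,\pi_l(E^2)\in B_{2l}.
\end{equation}

\emph{Degree $2L-2$.} Choose a basis of $B_{4L-4}$ consisting of forms $v$ with simple zeros and $\langle v,v\rangle\ne0$. For each $v$, choose two divisors $p$ of degree $2L$ that together contain all zeros of $v$. For each such $p$, let $h\in H_L$ and $h'\in H_{L-2}$ have leading forms $p$ and $v/p$. Test $E=h$ and $E=h+qh'$. The two values of $\pi_{2L-2}(E^2)$ differ by $2v$, so $p$ divides $X_{2L-2}v$ by \eqref{div}. Therefore $X_{2L-2}v$ is a multiple of $v$, and it vanishes by skewness. This gives $X_{2L-2}=0$ with $12(4L-3)$ tests.

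\emph{Degrees $l\le2L-4$.} Let $h_1,h_2\in H_L$ have coprime leading forms with simple zeros. As $e$ ranges over $A_{L-2}$, the span of the vectors $\pi_l((h_i+qe)^2)$ contains their quadratic parts $\pi_l(e^2)$, and so equals $H_l$. Since $\dim H_l\le4L-7$, a general choice of $4L-7$ forms $e$ gives spanning families for both $i$ and all these $l$ at once. Test all the resulting forms $E=h_i+qe$, which takes $6(4L-7)$ tests. By descending induction and \eqref{div}, every form in the range of $X_l$ is divisible by $h_1^*h_2^*$. This product has degree $4L>2l$, so $X_l=0$.

The total is $(36L+9)+(20L+13)+(48L-36)+(24L-42)=128L-56$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Proposition \ref{rank} will leave finitely many candidates. The next lemma shows that one further ring eliminates the false ones.

\begin{lemma}\label{pres}
If $U\in\cU$ and $U(Y^K)\subset Y^K$, then $U\in\cT$.
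\end{lemma}

\begin{proof}
By irreducibility and dimension, $U(Y^K)=Y^K$. Write $(\cP^\C)^K=\bigoplus_{i=1}^{2K}N_i$, with $K$ copies of $A_L^\C$ and $K$ copies of $A_{L-1}^\C$. The variety $\widetilde Y=\prod_i(N_i/\pm)$ is normal. By Lemma \ref{mu}, $\mu$ induces a finite birational map $\widetilde Y\to Y^K$. So $\widetilde Y$ is the normalization, and $U$ lifts uniquely to an automorphism of $\widetilde Y$, which commutes with dilations.

Since $\dim N_i\ge3$, the smooth locus of $\widetilde Y$ has universal cover $N^\circ=\prod_i(N_i\setminus\{0\})$. We obtain a biholomorphism $\Lambda$ of $N^\circ$ with $\mu\Lambda=U\mu$. Uniqueness of lifts gives $\Lambda(tx)=t\Lambda(x)$. By Hartogs' theorem $\Lambda$ extends to an entire map, which is linear by homogeneity.

As $\Lambda$ preserves $N^\circ$, it permutes the subspaces $\{x_i=0\}$, and hence the $N_i$. By dimension it permutes the copies of $A_L^\C$. Since squares span $A_{2L}$, it follows that $U$ permutes the $K$ slots. On each slot it acts by a real orthogonal map $U_0$ that preserves every $H_l$ and satisfies
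\[
U_0(EE')=(\Lambda_0E)(\Lambda_0E'),\qquad E,E'\in A_L^\C,
\]
for some invertible linear map $\Lambda_0$.

Fix $\omega\in\Sp$. The functional $E\mapsto(\Lambda_0E)(\omega)$ satisfies the quadratic equations that define the Veronese cone. It is therefore evaluation at some $\sigma\in\C^3$, and $(U_0I)(\omega)=I(\sigma)$ for all $I\in A_{2L}$. We have $U_0q^L=\epsilon q^L$ with $\epsilon=\pm1$, so $q(\sigma)^L=\epsilon$. With $\tau(\omega)=\sigma/\sqrt{q(\sigma)}$, this gives
\[
(U_0I)(\omega)=\epsilon I(\tau(\omega)).
\]
All products $\tau_i\tau_j$ are real and $q(\tau)=1$, so $\tau(\omega)\in\Sp$. Since $U_0$ is orthogonal on $H_2$, the addition formula gives $P_2(\tau(\omega)\cdot\tau(\omega'))=P_2(\omega\cdot\omega')$. Thus $\tau$ is an isometry of the real projective plane, and so is induced by a rotation.
\end{proof}

We now construct $\Phi$. It suffices to treat $S=128KL$, since the polynomial need not depend on further rings. Let $\mathcal B$ be the semialgebraic set of real $\mathbf F$ for which some $U\in\cU\setminus\cT$ satisfies $UJ_s\in Y^K$ for all $s\le S$. We claim that $\mathcal B$ is a null set.

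Let $\Psi$ be formed from the first $S-1$ rings. By Proposition \ref{rank} and the theorem on the dimension of fibres, the complex fibre of $\Psi$ through almost every real point has dimension $3K$. Fix such a point at which the vectors $\pi_lJ_s$, $s<S$, span $H_l^K$ for all even $l\le 2L$. Consider
\[
\mathcal A=\{U\in\cU:UJ_s\in Y^K\text{ for }s<S\}.
\]
The map $U\mapsto(UJ_s)_{s<S}$ embeds $\mathcal A$ in the real points of the image of this fibre under $\mu$. Hence $\dim\mathcal A\le3K$. Since $\mathcal A$ is a union of cosets $\cT U$ of dimension $3K$, the semialgebraic quotient $\cT\backslash\mathcal A$ has dimension zero and is finite.

For each coset $\cT U\ne\cT$, Lemma \ref{pres} shows that the condition $UJ_S\in Y^K$ confines $(F_S^k)_k$ to a proper algebraic subset. The claim follows from Fubini's theorem. Choose $\Phi\ne0$ so that $\Phi(\mathbf F)\ne0$ implies the following:
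\begin{itemize}
\item $\mathbf F\notin\mathcal B$;
\item the vectors $\pi_lJ_s$ span $H_l^K$ for each even $l\le2L$;
\item every $F_1^k$ is prime in the sense of the Appendix.
\end{itemize}

Let a second mixture have the same data for a set of radii that contains $r_1,\dots,r_S$. Put
\[
J(r)=\big(\sqrt{w_k}\,|\widehat f_k(r\,\cdot)|^2\big)_k,\qquad
J'(r)=\big(\sqrt{w_k'}\,|\widehat g_k(r\,\cdot)|^2\big)_k,
\]
padding $J'$ with zeros if there are fewer than $K$ components. Part (i) follows in three steps.

\begin{enumerate}
\item[(Step 1)] \textbf{Gram matrices.} By Lemma \ref{tomo}, the families $\pi_lJ(r)$ and $\pi_lJ'(r)$ have the same Gram matrices. Hence $J'(r)\in A_{2L}^K$, and there is one $U\in\cU$ with $J'(r)=UJ(r)$ for all the radii.
\item[(Step 2)] \textbf{Factorization.} Each $\widehat g_k$ is entire, and $|\widehat g_k(\xi)|^2=\widehat g_k(\xi)\widehat g_k(-\xi)$ for real $\xi$. By Lemma \ref{factor}, $J'(r)\in Y^K$. Since $\mathbf F\notin\mathcal B$, we get $U\in\cT$. The signs in $U$ are positive because intensities are nonnegative. After relabelling, $J'^k(r)=J^k(r)\circ R_k$, and no component is missing.
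\item[(Step 3)] \textbf{Weights.} Equality of $D^1$ now reads
\[
\sum_k\big(\sqrt{w_k}-\sqrt{w_k'}\big)\langle J^k(r_s),1\rangle=0,\qquad s=1,\dots,S.
\]
The vectors $\pi_0J(r_s)$ span $H_0^K$, so $w_k'=w_k$. This proves \eqref{concl}.
\end{enumerate}

Under the hypothesis of Corollary \ref{cor}, Lemma \ref{tomo} allows all radii $r>0$ in these steps. Thus $|\widehat g_k|=|\widehat f_k\circ R_k|$ on $\R^3$, and Lemma \ref{phase} gives $g_k\cong f_k$.

For part (ii), keep the weights fixed. The data on $S$ rings are determined by $(L+1)S(S+1)/2+S$ polynomials in the $KS(L+1)^2$ real variables $\mathbf F$. Near almost every point their level set is a manifold of dimension at least
\[
S\Big(K(L+1)^2-\tfrac12(L+1)(S+1)-1\Big).
\]
For $2\le S<2KL$ this is at least $2(3K-1)$, and for $S=1$ it is at least $9K-4$. Both numbers exceed $3K$. Since $\mu$ is finite, the tuples satisfying \eqref{concl} for some relabelling and rotations form a set of dimension at most $3K$. So the level set contains other tuples, and these are realized by particles through \eqref{bessel}. \qed

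\subsection{Proof of Theorem \ref{law}}

Let $\mathcal E$ be the space of $K$-tuples of even real functions in $L^2(\Sp)$, with inner product $\sum_kw_k\langle u_k,v_k\rangle$. Its topology does not depend on the weights. Put $I_r=(|\widehat f_k(r\,\cdot)|^2)_k\in\mathcal E$.

\begin{lemma}\label{generic}
The following properties hold on a residual subset of $\mathcal X^K$.
\begin{enumerate}
\item[(a)] Every nonnegative element of $\mathcal E$ is a limit of elements $tI_r$ with $t,r>0$.
\item[(b)] If $g$ is a particle and $|\widehat g|=|\widehat f_k|$, then $g\cong f_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Countably many tuples $u=(E_k^2)_k$, with $E_k$ even real polynomials, are dense among the nonnegative elements of $\mathcal E$. For fixed $u$ and $\varepsilon$, the condition that $\|tI_r-u\|<\varepsilon$ for some $t,r$ is open in $\mathcal X^K$. We show that it is dense.

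We may start from $f_k\in C_c^\infty(\mathbb B)$. In the nonnegative case we may also assume $f_k\ge c\chi$ for some $c>0$. By \eqref{bessel} there are real functions $\delta_{k,r}$ with
\[
\widehat\delta_{k,r}(r\omega)=r^{-3}E_k(\omega),\qquad |\delta_{k,r}|\le C\chi/r
\]
for large $r$. Then $f_k+\delta_{k,r}\in\mathcal X$ tends to $f_k$. Since $\widehat f_k$ decays rapidly, $r^6$ times the intensity of $f_k+\delta_{k,r}$ on the sphere of radius $r$ tends uniformly to $E_k^2$.

(b) Let $d(f,g)$ be the $L^2$ distance from $f$ to the class of $g$ under $\cong$. For particles, $d(f,g)=0$ implies $g\cong f$. Let $\mathcal N_\varepsilon$ be the set of $f\in\mathcal X$ admitting a particle $g$ with $|\widehat g|=|\widehat f|$ and $d(f,g)\ge\varepsilon$.

This set is closed. Indeed, let $f_n\to f$, with corresponding particles $g_n$. By the theorem of supports \cite[Theorem 4.3.3]{Hor}, the convex hull of the support of $g_n*g_n(-\,\cdot)$ is the difference body of the convex hull of the support of $g_n$. So the latter has diameter at most $2$, and after translations all $g_n$ are supported in one ball. Their Fourier tails are uniformly small in $L^2$. A subsequence therefore converges in $L^2$, and its limit shows that $f\in\mathcal N_\varepsilon$.

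The set also has empty interior. Angular convolution with normalized kernels $(1+\omega\cdot\omega')^L$ approximates any $f\in\mathcal X$ by elements of $\mathcal X$ of angular degree at most $L$. Add a small positive multiple of $\chi$, and then perturb by \eqref{bessel} to make $F_f(1)$ prime. By Lemma \ref{phase} the result lies outside $\mathcal N_\varepsilon$.
\end{proof}

Assume (a) and (b). Let $W$ be defined on a probability space $\Omega$, and put $I_r'=|\widehat W(r\,\cdot)|^2\in L^2(\Omega\times\Sp)$. By Lemma \ref{tomo},
\[
\langle\pi_lI_r,\pi_lI_{r'}\rangle_{\mathcal E}=\E\langle\pi_lI_r',\pi_lI_{r'}'\rangle
\]
for all $l,r,r'$. By (a), the assignment $I_r\mapsto I_r'$ extends to a linear isometry
\[
\Theta:\mathcal E\to L^2(\Omega\times\Sp)
\]
that preserves nonnegativity. It also satisfies $\|\pi_l\Theta u\|=\|\pi_lu\|$, and so preserves harmonic degrees. The positive and negative parts of $u$ are mapped to orthogonal nonnegative functions, which must have disjoint supports. Hence $|\Theta u|=\Theta|u|$.

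Let $c_k$ be the image under $\Theta$ of the constant $1$ in slot $k$. It is a nonnegative random variable that does not depend on $\omega$, and $\E c_k^2=w_k$. The events $\Omega_k=\{c_k>0\}$ are disjoint up to null sets.

For a continuous even function $u$ in slot $k$ we have $|\Theta u|\le\|u\|_\infty c_k$. Define $\Theta_ku=\Theta u/c_k$ on $\Omega_k\times\Sp$. This map is linear, fixes $1$ and commutes with absolute values. It therefore commutes with composition by piecewise linear functions and, by uniform approximation, with squaring. So $\Theta_k$ is multiplicative.

Apply $\Theta_k$ to the entries of the matrix $\omega\omega^T$. The result is a symmetric idempotent of trace one, so it equals $\tau\tau^T$ with $\tau\in\Sp$. Write $Z_\omega=\omega\omega^T-\frac13\mathrm{Id}$; its entries span $H_2$. Since $\Theta_k$ preserves degree two, almost surely on $\Omega_k$ there is a linear map $M$ of the traceless symmetric matrices with
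\[
Z_{\tau(\omega)}=MZ_\omega .
\]
By continuity this holds for all $\omega$, and in particular $|MZ_\omega|=|Z_\omega|$.

The multiplication map $\mathrm{Sym}^2H_2\to A_4$ is onto, because $P_2^2$ has nonzero components in degrees $0$, $2$ and $4$. Both spaces have dimension $15$, so it is injective. Thus a quadratic form vanishing at every $Z_\omega$ is zero, and $M$ is orthogonal. Since $\operatorname{tr}(Z_\omega Z_{\omega'})=(\omega\cdot\omega')^2-\frac13$, the map $\tau$ is an isometry of the projective plane. It is induced by a rotation $R$, which depends on the realization.

By multiplicativity and approximation, $\Theta_ku=u\circ R$ almost surely on $\Omega_k$ for each continuous even $u$. Applying this to $I_r$ for rational $r$ gives
\[
|\widehat W|^2=c_k|\widehat f_k\circ R|^2\ \text{ on }\Omega_k,\qquad W=0\ \text{ outside }\textstyle\bigcup_k\Omega_k .
\]
Equality of $D^1$, together with (a), now yields $\E c_k=w_k$. Hence $c=\sum_kc_k$ satisfies $\E c=\E c^2=1$, so $c=1$ almost surely. Thus $c_k$ is the indicator of $\Omega_k$ and $\mathbb P(\Omega_k)=w_k$. By (b), $W\cong f_k$ on $\Omega_k$. \qed

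\section{Appendix: Factorization on the Complex Sphere}

Let $\cQ=\{x\in\C^3:x\cdot x=1\}$, and write $\check G(x)=G(-x)$. The formula
\[
x=\frac{(1-zw,\ i(1+zw),\ z+w)}{z-w}
\]
identifies $\cQ$ with the complement of the diagonal in $\C\mathbb P^1\times\C\mathbb P^1$. The antipodal map exchanges $z$ and $w$, and the real sphere is $w=-1/\bar z$. Polynomials of degree at most $a$ on $\cQ$ are the quotients $h/(z-w)^a$ with $h$ of bidegree $(a,a)$. A rational function without zeros or poles on $\cQ$ is constant. On $\cQ$ we have
\[
\mu(E,O)=(-1)^LF\check F,\qquad F=E+iO.
\]

Call $(E,O)\in\cP^\C$ \emph{prime} if $E\ne0$, $O\ne0$, and the form of bidegree $(L,L)$ representing $F$ is irreducible. Prime pairs form a Zariski open set, which is nonempty by Bertini's theorem. For a prime pair, the divisor $Z$ of $F$ on $\cQ$ is reduced and irreducible. It differs from $\check Z$, since otherwise $\check F$ would be a multiple of $F$. Consequently, for holomorphic $G$ on $\cQ$,
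\begin{equation}\label{alt}
G\check G=\pm\mu(E,O)\quad\Longrightarrow\quad \operatorname{div}G=Z\ \text{ or }\ \operatorname{div}G=\check Z .
\end{equation}

\begin{lemma}\label{mu}
The map $\mu$ is finite. Its fibre through a prime pair $(E,O)$ is $\{(\pm E,\pm O)\}$.
\end{lemma}

\begin{proof}
Since $q$ is irreducible, $E^2+qO^2=0$ implies $E=O=0$. A homogeneous polynomial map with no nontrivial zero is finite. If $\mu(E',O')=\mu(E,O)$, then $E'+iO'=c(E\pm iO)$ by \eqref{alt}. Separating parities gives $E'=cE$ and $O'=\pm cO$, and then $c^2=1$.
\end{proof}

\begin{lemma}\label{factor}
If $G$ is holomorphic on $\cQ$ and $G\check G$ agrees on $\Sp$ with some $I\in A_{2L}$, then $I\in Y$.
\end{lemma}

\begin{proof}
The identity $G\check G=I$ extends to $\cQ$, and we may assume $I\ne0$. The divisor of $G$ is supported on components of the algebraic curve $I=0$. It is therefore cut out by a form $h$ of some bidegree $(a,b)$, not divisible by $z-w$. Comparison with $I$ gives $a+b\le2L$.

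The quotient $h/G$ is a nowhere vanishing section of $\mathcal O(a,b)$ over $\cQ$. On the real sphere this line bundle has degree $\pm(a-b)$, so $a=b\le L$. Thus $F=h/(z-w)^a$ is a polynomial of degree at most $L$, and $I/(F\check F)$ is constant. Since $Y$ is a cone, $I\in Y$.
\end{proof}

\begin{lemma}\label{phase}
Let $f$ be a particle of angular degree at most $L$ such that $F_f(r_1)$ is prime for some $r_1>0$. If $g$ is a particle with $|\widehat g|=|\widehat f|$, then $g(x)=\pm f(\pm x+b)$.
\end{lemma}

\begin{proof}
We have $\widehat g(\xi)\widehat g(-\xi)=\widehat f(\xi)\widehat f(-\xi)$ on $\C^3$. The map $r\mapsto F_f(r)$ is entire. Hence the set $\mathcal R$ of $r\in\C\setminus\{0\}$ for which $F_f(r)$ is prime has discrete complement, and so is connected.

For $r\in\mathcal R$, let $Z_r$ be the divisor of $\widehat f(r\,\cdot)$ on $\cQ$. By \eqref{alt}, the divisor of $\widehat g(r\,\cdot)$ is $Z_r$ or $\check Z_r$. The two alternatives exclude each other, and each is closed in $\mathcal R$ by Hurwitz's theorem. So one of them holds throughout. After replacing $g$ by $g(-\,\cdot)$ if necessary, it is the first.

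It follows that $\widehat f$ and $\widehat g$ have the same reduced divisor outside the locally finite family of quadrics $\{\xi\cdot\xi=r^2\}$, $r\notin\mathcal R$. Each of these quadrics is irreducible and invariant under $\xi\mapsto-\xi$. Along it, both functions vanish to half the order of $\widehat f(\xi)\widehat f(-\xi)$. Therefore $\widehat g=e^h\widehat f$ with $h$ entire.

Both transforms have exponential type. By Hadamard's factorization theorem, $h$ is affine on every complex line on which $\widehat f\not\equiv0$, so $h$ is affine. Finally, $|e^h|=1$ on $\R^3$ and $f,g$ are real, which gives $e^{h(\xi)}=\pm e^{ib\cdot\xi}$ with $b\in\R^3$.
\end{proof}

\end{document}
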